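\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\lc{\lambda_{\mathrm c}}
\newcommand\pd{\partial}
\newcommand\hh{\mathfrak h}
\newcommand\sR{\mathcal R}
\newcommand\sL{\mathcal L}
\newcommand\sN{\mathcal N}
\newcommand\sQ{\mathcal Q}
\newcommand\sC{\mathcal C}
\newcommand\sG{\mathcal G}
\newcommand\capa{\operatorname{cap}}
\newcommand\rad{\operatorname{rad}}

\title{Analytic critical curves for alignment percolation}
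\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Percolation, independent model, critical curve, renormalization}
\subjclass[2010]{60K35}

\begin{document}

\begin{abstract}
The critical curve of independent alignment percolation on $\ZZ^2$ is shown to be real-analytic and strictly increasing on an interval $(p_0,1]$. Analyticity is a case of a general theorem. Suppose bond percolation on $\ZZ^2$ is altered at a small density of defects, by any local rule that commutes with translations and quarter-turns. There is then exactly one phase transition near $\frac12$, and its location is an analytic function of the density. Neither monotonicity nor positive association is assumed. The proof is by a convergent renormalization with complex parameters, and it uses the recently announced conformal invariance of critical bond percolation.
\end{abstract}

\maketitle

\section{The models}\label{sec:int}

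The phase diagram of a percolation model with two parameters is described by a critical curve. For models that are monotone in each parameter, differential inequalities may be used to show that this curve is Lipschitz continuous and strictly monotone (see \cite{AG,CS}, and \cite{G99} for background). For a few planar models, the curve is given explicitly by duality or the star--triangle transformation. Critical curves are expected to be smooth in general, but we know of no percolation model on a Euclidean lattice whose curve has been proved analytic without being computed. We prove analyticity here for a class of planar models. Our motivating example is due to Beaton, Grimmett, and Holmes \cite{BGH}.

\begin{example}[The independent model]\label{ex:indep}
Let $p\in(0,1]$ and $\la\in[0,1]$. The vertices of $\ZZ^d$ are occupied independently with probability $p$. The occupied vertices cut each line of the lattice into segments. Given these, each segment is open (or `blue') with probability $\la$, independently of the others, and each edge takes the state of its segment.
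\end{example}

This model is monotone in $\la$, with a critical value $\lc(p)$. It is bond percolation when $p=1$. It is conjectured in \cite[Conj.\ 2.5]{BGH} that $\lc$ is continuous and strictly increasing. The difficulty is that every edge is open with probability $\la$ whatever the value of $p$, so that the laws for different $p$ are not stochastically ordered. Hil\'ario and Ungaretti \cite{HU} have proved that $\lc(p)<1$, and that $\lc$ is continuous at $p=1$.

We shall regard the unoccupied vertices as defects in bond percolation, in the following sense.

\begin{example}[Models with defects]\label{ex:def}
Fix $R_0\ge1$. For finite $S\subset\ZZ^2$, let $S^+=S+[-R_0,R_0]^2$, and call $S$ \emph{linked} if $S^+$ is connected. A \emph{rule} assigns to each linked set $S$ a Markov kernel on the configurations of the edges in $S^+$. It is required to commute with the translations of $\ZZ^2$ and with rotation through $\pi/2$.

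Sample bond percolation with density $\la$, and independently declare each vertex a \emph{defect} with probability $\eps$. For small $\eps$, the maximal linked sets of defects are a.s.\ finite. Apply the rule independently to each of them, and write $\PP_{\eps,\la}$ for the law of the outcome.
\end{example}

The independent model on $\ZZ^2$ is of this form, with $\eps=1-p$ and $R_0=1$. Its rule gives each segment the state of one of its edges, chosen uniformly. The rule that closes every edge at a defect gives the mixed site--bond model of \cite{CS} and \cite[Sect.\ 4]{BGH}. A general model with defects need not be monotone in either parameter.

The results are stated in Section \ref{sec:main}, together with the facts about critical percolation on which they rest. Section \ref{sec:gap} contains the proof of an estimate for critical percolation. This is used in Section \ref{sec:rg} to treat models with defects, and Section \ref{sec:slope} is devoted to the independent model.

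\section{The main results}\label{sec:main}

\subsection{The independent model}

\begin{theorem}\label{thm:indep}
Let $d=2$. There exists $p_0<1$ such that:
\begin{itemize}
\item[(i)] $\lc$ is real-analytic on $(p_0,1]$, the endpoint $1$ included,
\item[(ii)] $\lc'(1)\ge\frac1{64}$, and $\lc$ is strictly increasing on $(p_0,1]$,
\item[(iii)] for $p\in(p_0,1]$, there is a.s.\ no infinite cluster when $\la=\lc(p)$, and the radius of the cluster at the origin has an exponential tail when $\la<\lc(p)$.
\end{itemize}
\end{theorem}

See Section \ref{sec:slope} for the proof. The theorem falls short of the conjecture of \cite{BGH}, which concerns all $p$ and all $d$, and the proof gives no useful value of $p_0$.

\begin{conjecture}
When $d=2$, $\lc$ is real-analytic on $(0,1]$, with strictly positive derivative.
\end{conjecture}

\begin{remark}
It is conjectured also in \cite{BGH} that the percolation probability is non-increasing in $p$. This is false for every $d$. The origin is isolated with probability at least $(1-p)(1-\la)^d$, whereas for $p=1$ its cluster is finite with probability $O((1-\la)^{2d})$ as $\la\to1$.
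\end{remark}

\subsection{Models with defects}

\begin{theorem}\label{thm:def}
For any rule, there exist $\eps_0,\delta>0$ and an analytic function $\la^*$ on the complex disk $|\eps|<\eps_0$, with $\la^*(0)=\frac12$, such that the following hold under $\PP_{\eps,\la}$ for $\eps\in[0,\eps_0)$:
\begin{itemize}
\item[(i)] $\la^*(\eps)\in(\frac12-\delta,\frac12+\delta)$, and if $\la^*(\eps)<\la\le\frac12+\delta$ there is a.s.\ an infinite cluster,
\item[(ii)] if $\frac12-\delta\le\la<\la^*(\eps)$, the radius of the cluster at the origin has an exponential tail,
\item[(iii)] if $\la=\la^*(\eps)$, there is a.s.\ no infinite cluster.
\end{itemize}
\end{theorem}

See Section \ref{sec:rg} for the proof. In particular, the critical curve of mixed site--bond percolation is analytic near its bond endpoint. In the course of the proof we find that, at $\la^*(\eps)$, large polygons have asymptotically the same crossing probabilities as in critical bond percolation (Proposition \ref{prop:comp}).

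The form of the argument is familiar from constructive field theory. Renormalization of polymer expansions is due to Brydges and Yau \cite{BY} (see also \cite{Bry}), and weakly perturbed planar Ising models are treated by a different renormalization in \cite{GGM}. Those works expand around a Gaussian or free-fermion model. For percolation, the required control of the linearized map comes instead from Proposition \ref{prop:gap} below.

\subsection{Critical bond percolation}

From now on the lattice is rotated and rescaled. Its \emph{primal} vertices are the points of $\ZZ^2$ with even coordinate sum, and its \emph{dual} vertices are the other points. Each unit square, or \emph{tile}, has as its diagonals one edge and the dual of that edge. The interfaces between open and dual-open clusters are called \emph{strands}. We write $\PP$ for bond percolation with density $\frac12$, and $\La_r=[-r,r]^2$. The letters $c$, $C$ denote positive constants that may change from line to line. We use the following results.

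\smallskip\noindent
A. \emph{Arm estimates} \cite{K87,Nol}, \cite[App.\ B]{SS}. Let $\pi_j(r,R)$ be the probability of $j$ alternating arms from $\La_r$ to $\pd\La_R$, and $\pi_j^+$ the same in a half-plane. There exists $\kappa\in(0,\frac18)$ such that
\begin{equation}\label{eq:arms}
\begin{gathered}
\pi_1\le C(r/R)^{\kappa},\qquad \pi_3^+\le C(r/R)^2,\qquad \pi_6\le C(r/R)^{2+2\kappa},\\
c(r/R)^{2-\kappa}\le\pi_4\le C(r/R)^{1+2\kappa}.
\end{gathered}
\end{equation}
Furthermore, $\pi_4$ is quasi-multiplicative, and an edge of $\La_{R/2}$ is pivotal for a left--right crossing of $\La_R$ with probability of order $\pi_4(1,R)$. The correlation length $\xi$ at density $\frac12+\sigma$ satisfies $|\sigma|\xi^2\pi_4(1,\xi)\asymp1$.

\smallskip\noindent
B. \emph{Crossings of general quads} \cite[Prop.\ 2.6]{KS}, \cite{DMT}. A topological rectangle (or \emph{quad}) made of tiles, whose ends are at extremal distance $l$, is crossed with probability at most $Ce^{-cl}$. This probability is bounded away from $1$ when $l$ is bounded away from $0$.

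\smallskip\noindent
C. \emph{Conformal invariance} \cite{OAI}. In a bounded Jordan domain with two marked points, approximated uniformly by lattice domains, the Dobrushin interface converges to chordal $\mathrm{SLE}_6$. The collection of all loops in the plane converges to $\mathrm{CLE}_6$. The loops determine the crossings of quads \cite[Sect.\ 2.3]{GPS}. Thus the crossings have the same limit, in the sense of \cite{SS}, as on the triangular lattice, and this limit is invariant under conformal maps of simply connected domains \cite{Sm,CN}.

\smallskip
Statement C comes from a recent preprint, and our theorems depend on it. It is used only in Section \ref{sec:gap}.

Let $X$ be a union of tiles. The \emph{wiring} of a configuration in $X$ is the partition of the primal vertices of $\pd X$ induced by the open paths in $X$. For a complex measure $\nu$ on configurations in $X$, let $\|\nu\|$ be the total variation of its image on wirings. We extend $\nu$ to larger sets by taking its product with $\PP$, and this does not increase its norm.

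\begin{proposition}\label{prop:gap}
There is an absolute constant $C$ with the following property. For any $M\ge1$, all sufficiently large $r$, and $r\le R\le Mr$, there exist linear functionals $a$, $b$ such that
\[
|\nu(g)-a(\nu)b(g)|\le C(r/R)^{2+\kappa}\|\nu\|\,\|g\|_\infty.
\]
Here, $g$ is any function of the wiring of $\La_R$, and $\nu$ is any measure on configurations in $\La_r$ that has total mass $0$ and is invariant under rotation through $\pi/2$.
\end{proposition}

Related ratio-limit theorems, with a small unspecified exponent in the error, are found in \cite{GPS,DGLZ}. What matters here is that the exponent exceeds the dimension $2$.

\section{Proof of Proposition \ref{prop:gap}}\label{sec:gap}

A \emph{marked annulus} is a doubly connected domain $A$ with four marked prime ends on each boundary component. The resulting boundary arcs are coloured primal and dual alternately. Let $W$ be the set of $\theta$ with $\theta_1<\theta_2<\theta_3<\theta_4<\theta_1+2\pi$, taken modulo the addition of $2\pi$ to all coordinates. Map $A$ conformally onto $\{e^{-t}<|z|<1\}$. Let $\theta,\varphi\in W$ be the arguments of the outer and inner marked points, numbered so that the first arc is primal. We call $(t,\theta,\varphi)$ the \emph{type} of $A$. It is defined up to a common rotation, and up to the relabelling
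\begin{equation}\label{eq:relabel}
\theta\mapsto(\theta_3,\theta_4,\theta_1+2\pi,\theta_2+2\pi)
\end{equation}
of either $\theta$ or $\varphi$.

When $A$ is made of tiles, each primal arc is wired and each dual arc is dual-wired, so that a strand issues from each marked point. Let $E$ be the event that the four outer strands end on the inner boundary, and let $h(A)=\PP(E)$. We begin by extending statement C to such annuli, however rough their boundaries.

\begin{lemma}\label{lem:unif}
There is a continuous function $\hh$ on $(0,\infty)\times\overline W\times\overline W$, vanishing when $\theta$ or $\varphi$ lies in $\pd W$, with the following property. Let $A_n$ be marked annuli made of tiles, the diameters of whose inner boundaries tend to $\infty$. If their types converge to $(t,\theta,\varphi)$, then $h(A_n)\to\hh(t,\theta,\varphi)$.
\end{lemma}

\begin{proof}
It suffices to show that $h(A_n)$ has a limit depending only on $(t,\theta,\varphi)$, and that it vanishes as stated. Continuity then follows by a diagonal argument.

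\smallskip\noindent\emph{Smooth annuli.}
Suppose first that, after rescaling, the $A_n$ approximate an annulus with analytic boundary and distinct marked points. The event $E$ occurs if and only if two open and two dual-open paths join the eight arcs in inner--outer pairs. If one of these paths returns within distance $\eta$ of itself after winding around the annulus, the other three must pass through the gap. This entails six arms at some point of the interior, or three at the boundary. By \eqref{eq:arms}, its probability tends to $0$ with $\eta$. Otherwise, each path crosses a quad built of $\eta$-squares. Thus $E$ is approximated by events depending on finitely many quad crossings, and $h(A_n)$ converges.

The limit is conformally invariant, because the law of the quad crossings is invariant under any conformal map of the annulus. To see this, cut the annulus into two simply connected halves. The crossings in the two halves are independent, and by \cite[Thm 1.19]{SS} they determine all the others. The function that determines a given crossing is respected by the map, since each quad has a simply connected neighbourhood.

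\smallskip\noindent\emph{General annuli.}
We measure distances in $A_n$ by means of its map onto the round annulus. Tiles then have vanishing diameter. By statement B, for fixed $0<u<v$ and large $n$,
\begin{equation}\label{eq:half}
\PP(\text{a path crosses from distance $u$ to distance $v$ of $z$})\le C(u/v)^c,
\end{equation}
for any boundary point $z$ and either colour of path. Hence $h(A_n)\to0$ if an arc shrinks to a point. Assume henceforth that no arc does so.

Let $A_n^\delta$ consist of the tiles at distance more than $\delta$ from the boundary, with marked points projected radially. By Koebe's theorem, the rescaled $A_n^\delta$ approximate an annulus with analytic boundary, along subsequences. Its type depends only on $(t,\theta,\varphi)$ and $\delta$. It therefore suffices to prove that $\limsup_n|h(A_n)-h(A_n^\delta)|\to0$ as $\delta\to0$.

The event $E$ fails if and only if two outer arcs of the same colour are joined by paths of that colour, possibly by way of inner arcs. So both $E$ and its complement are witnessed by paths joining arcs of their own colour. We shall show that, with high probability, whenever two arcs of $A_n^\delta$ are so joined, so are the corresponding arcs of $A_n$.

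Fix an arc $\alpha$ of $A_n$, primal say, and let $\delta\ll u\ll1$. By \eqref{eq:half}, off an event of probability $Cu^c$, no open path from another primal arc comes within distance $u$ of an endpoint of $\alpha$. Let $\alpha_0$ be $\alpha$ with the $\frac12u$-neighbourhoods of its endpoints removed. Let $\sC$ and $S$ be the sets of points within distance $\frac14u$ and $2\delta$ of $\alpha_0$, respectively. Suppose an open path enters $\sC$ and reaches $S$, but is not joined to $\alpha$ in $\sC$. Its cluster in $\sC$ is then bordered by a strand that enters $\sC$ and reaches $S$, and whose open side is not joined to $\alpha$ in $\sC$.

Fix a point of entry, and reveal the strand from this point until it leaves $\sC$, or its open side meets $\alpha$, or it reaches $S$. In the last case, let $z\in\alpha_0$ be nearest to its tip. Resample the revealed tiles. By \eqref{eq:half}, with probability $1-C(\delta/u)^c$ there is an open half-circuit around $z$ at distances between $4\delta$ and $\frac14u$. The strand, prolonged to $z$, separates the two ends of the half-circuit. On following the half-circuit from the appropriate end until it meets a revealed tile, we obtain a path of unrevealed open edges from $\alpha$ to the open side of the strand.

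We now sum over points of entry. The probability of failure is at most $C(\delta/u)^c$ times the mean number of strands crossing from $\pd\sC$ to $S$. Any $2k+2$ such strands yield $k$ disjoint open crossings, so this mean is at most some $C(u)$, by statement B and the BK inequality. Let $\delta\to0$ and then $u\to0$.
\end{proof}

We study next the behaviour of $\hh$ for large $t$. The equations for annulus crossing probabilities are those of Dub\'edat \cite{Dub}, and the connection between multiple SLE and Dyson's circular Brownian motion is due to Cardy \cite{Car}. For $\theta\in W$ and $m\in\ZZ$, let
\[
\bar\theta=\tfrac14\sum_j\theta_j,\qquad
Z(\theta)=\prod_{j<k}\Bigl(\sin\frac{\theta_k-\theta_j}2\Bigr)^{1/3},\qquad
x_m=\frac54+\frac{3m^2}{16},
\]
and let $\beta_k=\sum_{j\ne k}\cot\frac12(\theta_k-\theta_j)$. Write $S_u$ for the semigroup, killed on $\pd W$, with generator
\[
\sG=\tfrac34\Delta+\tfrac14\sum_k\beta_k\pd_k .
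\]
Let $\mu$ be the probability measure on $W$ with density proportional to $Z^4$, and let
\[
\Pi_mf=Ze^{im\bar\theta}\int fZ^{-1}e^{-im\bar\theta}\,d\mu .
\]

\begin{lemma}\label{lem:dyson}
As operators on bounded functions, $S_u\Pi_m=\Pi_mS_u=e^{-x_mu}\Pi_m$, and
\[
\Bigl\|S_u-\sum_{|m|\le2}e^{-x_mu}\Pi_m\Bigr\|\le Ce^{-9u/4},\qquad u\ge0.
\]
\end{lemma}

\begin{proof}
We have $\pd_k\log Z=\beta_k/6$ and $\sum_k\beta_k^2=\sum_{j\ne k}\csc^2\frac12(\theta_k-\theta_j)-20$. It follows that $\sG Z=-\frac54Z$. Therefore $S_uf=e^{-5u/4}ZP_u(f/Z)$, where $P_u$ is the semigroup of
\[
d\theta_k=\sqrt{3/2}\,dB_k+\tfrac12\beta_k\,du .
\]
This is Dyson's process. Its gaps behave near $0$ as Bessel processes of dimension $\frac73$, so it never reaches $\pd W$, and it is reversible with respect to $\mu$. Its centre $\bar\theta$ is a Brownian motion with variance parameter $\frac38$, independent of the relative coordinates $\theta_k-\bar\theta$. The first claim follows.

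The relative coordinates range over a bounded convex set. On vectors $y$ with $\sum_k y_k=0$, the derivative of the drift has quadratic form
\[
-\tfrac14\sum_{j<k}(y_k-y_j)^2\csc^2\tfrac12(\theta_k-\theta_j)\le-|y|^2 .
\]
Let $u\ge1$. Two copies started at points $\theta$, $\theta'$ with the same centre, and driven by the same noise, are thus within distance $Ce^{-u}$ at time $u-1$. As in \cite{ATW}, we make them meet by time $u$ by adding to the first copy a drift of size $Ce^{-u}$ directed towards the second. By Girsanov's theorem and the Cauchy--Schwarz inequality,
\[
|P_ug(\theta)-P_ug(\theta')|\le Ce^{-u}\bigl(P_u|g|^2(\theta')\bigr)^{1/2}.
\]
Choose the relative coordinates of $\theta'$ according to their stationary law. The density of the second copy at time $u$, with respect to $\mu$, is then the heat kernel of the centre. This kernel is bounded, and its Fourier modes with $|m|\ge3$ total $O(e^{-27u/16})$. Finally take $g=f/Z$, and note that $\|g\|_{L^2(\mu)}\le C\|f\|_\infty$. The case $u<1$ is trivial.
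\end{proof}

\begin{lemma}\label{lem:exp}
There are constants $c_0,c_{\pm2}$ such that, uniformly in $\theta$, $\varphi$, and $t\ge1$,
\[
\hh(t,\theta,\varphi)=Z(\theta)Z(\varphi)\sum_{m\in\{0,\pm2\}}c_me^{-x_mt}e^{im(\bar\theta-\bar\varphi)}+O(e^{-17t/8}).
\]
\end{lemma}

\begin{proof}
Approximate the round annulus by tiles, and reveal the strand from $\theta_j$ until it leaves a small neighbourhood of its starting point. The value of $h$ for the slit annulus is a martingale. The strand converges to $\mathrm{SLE}_6$ by statement C, together with its driving function \cite{KS}. By \cite[Thm 1.1]{Zhan}, the limit is an annulus $\mathrm{SLE}_6$. That is, as the modulus $t$ decreases at unit rate, $\theta_j$ moves as $\sqrt6B$. The other $\theta_k$ have velocities $\cot\frac12(\theta_k-\theta_j)+O(e^{-2t})$, and the $\varphi_k$ have velocities $O(e^{-t})$. These velocities are smooth functions of the type.

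By Lemma \ref{lem:unif}, $\hh$ is a martingale along this diffusion. It therefore satisfies the backward equation in the sense of distributions. The same holds for each of the eight marked points. We add the eight equations, with weights $\frac7{32}$ for the outer points and $\frac1{32}$ for the inner points, to obtain
\[
\pd_t\hh=\bigl(\tfrac78\sG_\theta+\tfrac18\sG_\varphi+v\cdot\nabla\bigr)\hh,\qquad |v|\le Ce^{-t}.
\]
This equation is parabolic, so $\hh$ is smooth in the interior. Also, $\hh$ vanishes on the boundary. Write $\hh_t=\hh(t,\cdot,\cdot)$. By It\^o's formula, and Girsanov's theorem to remove $v$,
\begin{equation}\label{eq:rec}
\hh_t=(S_{7u/8}\otimes S_{u/8})\hh_{t-u}+O\bigl(e^{-t}\|\hh_{t-u}\|_\infty\bigr),\qquad 1\le u\le2,\ t\ge3.
\end{equation}

By Lemma \ref{lem:dyson}, $\|S_u\|\le Ce^{-5u/4}$. Iteration of \eqref{eq:rec} and Gronwall's inequality give $\|\hh_t\|_\infty\le Ce^{-5t/4}$. The error in \eqref{eq:rec} is thus $O(e^{-9t/4})$.

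Let $\Pi=\sum_{|m|\le2}\Pi_m$. On the range of $(I-\Pi)\otimes I$, the operator $S_{7u/8}\otimes S_{u/8}$ decays at rate $\frac78\cdot\frac94+\frac18\cdot\frac54=\frac{17}8$. A second iteration gives $((I-\Pi)\otimes I)\hh_t=O(e^{-17t/8})$. On exchanging the roles of the two circles, we deduce that
\[
\hh_t=(\Pi\otimes\Pi)\hh_t+O(e^{-17t/8}).
\]
By rotation invariance, the main term equals $Z(\theta)Z(\varphi)\sum_{|m|\le2}c_m(t)e^{im(\bar\theta-\bar\varphi)}$ for some $c_m(t)$. By \eqref{eq:rec},
\[
c_m(t)=e^{-x_mu}c_m(t-u)+O(e^{-9t/4}),\qquad 1\le u\le 2.
\]
Since $x_m\le2$, this implies that $c_m(t)=c_me^{-x_mt}+O(e^{-9t/4})$ for some constant $c_m$. The relabelling \eqref{eq:relabel} preserves $\hh$ and $Z$ and adds $\pi$ to $\bar\theta$, whence $c_{\pm1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We may take $R=Mr$ with $M$ large, and $\|\nu\|=\|g\|_\infty=1$. Let $\alpha=2+2\kappa$.

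Reveal every strand leaving $\La_r$ until it returns to $\La_r$ or reaches $\pd\La_{2^ir}$. Stop at the first $i\ge1$ for which at most four strands reach $\pd\La_{2^ir}$. Similarly, follow the strands inwards from $\pd\La_R$, and stop at the first $j\ge1$ for which at most four reach $\La_{2^{-j}R}$; this exploration is abandoned if $2^j>M$. Neither exploration involves the configuration in $\La_r$. By \eqref{eq:arms}, given values of $i$ and $j$ have probabilities at most $C2^{-\alpha i}$ and $C2^{-\alpha j}$. Let $C_*$ be a large constant. The two explorations use disjoint tiles in the range $2^{i+j}\le M/C_*$, and they fail to stop in this range with probability at most $CM^{-\alpha}\log M$.

Suppose they stop in this range. If either finds fewer than four strands, the wiring of $\La_R$ does not depend on the configuration in $\La_r$. Such outcomes contribute nothing to $\nu(g)$, since $\nu$ has mass $0$.

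Otherwise, let $F$ be the filled union of $\La_r$ and the tiles of the first exploration. Let $Q$ be the component of the origin left by the second. Then $A=Q\setminus F$ is a marked annulus. The configuration in $\La_r$ matters only through the indicator $\chi$ that it joins the two primal arcs of $F$. The function $g$ takes one of two values, according as the primal arcs of $Q$ are joined in $Q$ or not. The difference $\gamma$ of these values is determined by the second exploration. Changing $\chi$ changes the outcome if and only if $E$ occurs in $A$. Therefore
\begin{equation}\label{eq:main}
\nu(g)=\EE\bigl[\nu(\chi)\,\gamma\,h(A)\bigr]+O(M^{-\alpha}\log M),
\end{equation}
where the expectation is over outcomes of the last kind. By Lemma \ref{lem:unif} and compactness, we may replace $h(A)$ by $\hh$ with error at most $M^{-3}$, when $r$ is large.

Let $\psi_Q$ map $Q$ onto the unit disk, fixing $0$, and let $\psi_F$ map the exterior of $F$ onto that of the disk, fixing $\infty$, each with positive derivative. Let $\theta_Q$, $\varphi_F$ be the arguments of the images of the marked points. The ratio $\zeta=\capa(F)/\rad(Q)$ of capacity to conformal radius is of order $2^{i+j}/M$.

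We need the standard distortion estimate for the map $\psi_A$ of $A$ onto a round annulus. It is obtained by expanding $\log(\psi_A/\psi_Q)$ and $\log(\psi_A/\psi_F)$ as Laurent series in $\psi_Q$ and $\psi_F$, and using the fact that each has constant real part on the unit circle. It states that $t=\log(1/\zeta)+O(\zeta)$, and that, up to a common rotation, $\theta$ and $\varphi$ are the images of $\theta_Q$ and $\varphi_F$ under diffeomorphisms within $O(\zeta)$ of the identity in $C^1$. Such a diffeomorphism multiplies $Z$ by $1+O(\zeta)$. By Lemma \ref{lem:exp},
\[
\nu(\chi)\,\gamma\,\hh(t,\theta,\varphi)=\sum_{m\in\{0,\pm2\}}c_mI_mO_m+O(\zeta^{17/8}),
\]
where
\[
I_m=\nu(\chi)\capa(F)^{x_m}Z(\varphi_F)e^{-im\bar\varphi_F},\qquad
O_m=\gamma\rad(Q)^{-x_m}Z(\theta_Q)e^{im\bar\theta_Q}.
\]
We set $I_m$ or $O_m$ to $0$ if the relevant exploration does not end with four strands.

The error contributes to \eqref{eq:main} at most
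\[
C\sum_{2^{i+j}\le M}2^{-\alpha(i+j)}(2^{i+j}/M)^{17/8}\le CM^{-2-\kappa}.
\]
For given $(i,j)$ in our range, the expectation of $I_mO_m$ factorizes. Since $x_m\le2<\alpha$, the corresponding products for $(i,j)$ outside this range total at most $CM^{-\alpha}\log M$. Hence
\[
\nu(g)=\sum_{m\in\{0,\pm2\}}c_m\,\EE(I_m)\,\EE(O_m)+O(M^{-2-\kappa}).
\]
Rotating $\nu$ through $\pi/2$ changes the sign of $\EE(I_{\pm2})$, so these two terms vanish. The claim holds with $a(\nu)=c_0\EE(I_0)$ and $b(g)=\EE(O_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:def}}\label{sec:rg}

The idea is as follows. We write the model as $\PP$ together with a sparse collection of signed corrections, and we coarse-grain the corrections repeatedly. By Proposition \ref{prop:gap}, they contract in all directions but one, and this direction may be cancelled by the choice of $\la$.

Let $M\ge16$ be an integer, to be chosen later, and let $L$ be even. The \emph{blocks} at scale $L$ are the closed squares $Lz+[0,L]^2$ with $z\in\ZZ^2$. Their centres are primal vertices. Write $B^*$ for the $3\times3$ square of blocks centred at $B$. A \emph{polymer} is a finite connected union $X$ of blocks, and $|X|$ is their number. It is \emph{small} if $|X|\le9$, and \emph{large} otherwise.

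A \emph{system} $K$ assigns to each polymer $X$ a complex measure $K(X)$, of total mass $0$, on the configurations in $X$. Let
\begin{equation}\label{eq:norm}
\|K\|=\sup_B\sum_{X\supseteq B}w(X)\|K(X)\|,\qquad w(X)=M^{3(|X|-9)^+}.
\end{equation}
We call $K$ \emph{symmetric} if it is invariant under the translations of $L\ZZ^2$ and under quarter-turns about the centres of blocks. The symmetric systems of finite norm, modulo those of norm $0$, form a Banach space. For a function $f$ of finitely many edges, let
\[
\EE_K(f)=\sum\bigl(K(X_1)\otimes\dots\otimes K(X_n)\otimes\PP\bigr)(f).
\]
The sum is over all finite families of disjoint polymers, including the empty family. A term vanishes if $f$ is independent of the edges of some $X_i$.

\smallskip\noindent\emph{The renormalization map.}
We divide each $K(X)$ into \emph{pieces}, and give each piece an \emph{envelope}, which is a polymer at scale $ML$ containing $X$. If $X$ is large, there is one piece, whose envelope is the least such polymer. If $X=B^*$, there is one piece, said to be \emph{anchored} at $B$. For any other small $X$, there is a piece $K(X)/|X|$ anchored at each block of $X$. A piece anchored at $B$ has envelope $\hat B^*$, where $\hat B$ is the block at scale $ML$ that contains $B$.

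For a polymer $U$ at scale $ML$, consider the families of pieces, with disjoint polymers, whose envelopes have union $U$. Let $(\sR K)(U)$ be the sum over these families of the product of the pieces, extended to $U$ by $\PP$. Then $\sR K$ is a system at scale $ML$, and it is symmetric if $K$ is. Write $\sR=\sL+\sN$, where the linear part $\sL$ comes from families with one member.

\begin{lemma}\label{lem:R}
There exist $\rho_1,C_1>0$, depending only on $M$, such that $\sR$ is analytic on the ball $\|K\|<2\rho_1$, and
\begin{equation}\label{eq:N}
\|\sN K-\sN K'\|\le C_1(\|K\|+\|K'\|)\|K-K'\|,\qquad \|K\|,\|K'\|\le\rho_1 .
\end{equation}
The large polymers contribute at most $M^{-1}\|K\|$ to $\|\sL K\|$.
\end{lemma}

\begin{proof}
The wiring of $U$ is determined by the wirings of disjoint polymers in $U$ and the states of the remaining edges. So the norm of a product of pieces is at most the product of their norms.

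The blocks of $X$ may be visited by a walk of fewer than $2|X|$ steps, and any $16$ consecutive blocks of the walk lie in at most four blocks at scale $ML$. The envelope $Y$ of a large polymer therefore satisfies $|Y|\le4+\frac12|X|\le|X|-1$. Thus $w(Y)\le M^{-3}w(X)$. Since a block at scale $ML$ contains $M^2$ blocks at scale $L$, the last claim follows.

The same bound shows that $(eM^3)^{|Y|}\le C(M)w(X)$ for every piece. Give each piece a weight $z$, equal to $M^{3|Y|}$ times its norm. If $\|K\|\le2\rho_1$ with $\rho_1$ small, then $\sum ze^{|Y|}\le1$, where the sum is over the pieces whose envelopes touch any given block. Now consider the families whose envelopes have a connected union containing that block. By the usual summation over spanning trees, the products of their weights total at most $1$. Hence the power series defining $\sR$ converges, with $\|\sR K\|\le1$, and \eqref{eq:N} follows by Cauchy's estimate.
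\end{proof}

For an edge $x$, let $D_x=\delta_{\rm open}-\delta_{\rm closed}$, so that bond percolation with density $\frac12+s$ is obtained by adding $sD_x$ to each factor of $\PP$. Let $\Psi_B=\sum_{x\in B}D_x\otimes\PP$. Let $H_L$ be the system with $H_L(B^*)=\Psi_B$ for each block $B$, and with no other non-zero values. By construction and statement A,
\begin{equation}\label{eq:H}
\sL H_L=H_{ML},\qquad \|H_L\|\asymp L^2\pi_4(1,L),\qquad \|H_{ML}\|\ge cM^\kappa\|H_L\|.
\end{equation}

\begin{lemma}\label{lem:lin}
There are absolute constants $C_0,C\ge1$ such that, for large $M$ and for $L\ge L_0(M)$, there is a linear functional $\ell$ on symmetric systems with $\ell(H_L)=1$ and
\[
|\ell(K)|\,\|H_L\|\le C_0\|K\|,\qquad \|\sL K^\perp\|\le CM^{-\kappa}\|K\|,
\]
where $K^\perp=K-\ell(K)H_L$.
\end{lemma}

\begin{proof}
Let $r=17L/2$ and $R=ML$, and take the origin at the centre of a block $B$. Let $\nu_B$ be the sum of the pieces of $K$ anchored at $B$, extended to $\La_r$. It is rotation-invariant with mass $0$, and $\|\nu_B\|\le\|K\|$. For $K=H_L$ it equals $\Psi_B$. Let $f$ be the indicator of a left--right crossing of $\La_R$, and set $\ell(K)=\nu_B(f)/\Psi_B(f)$.

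Write $\pi=\pi_4(r,R)$. The wiring of $\La_R$ depends on the configuration in $\La_r$ only when there are four arms. Hence $|\nu_B(g)|\le2\pi\|K\|\,\|g\|_\infty$ for any function $g$ of that wiring. By statement A, $\Psi_B(f)\ge c\pi\|H_L\|$. This gives the first inequality.

Since $\pi\ge cM^{-2+\kappa}$, Proposition \ref{prop:gap} applied to $\Psi_B$ yields, for large $M$,
\[
|a(\Psi_B)b(f)|\ge c\pi\|H_L\|,\qquad |a(\Psi_B)b(g)|\le C\pi\|H_L\|\,\|g\|_\infty .
\]
Therefore $|b(g)|\le C|b(f)|\,\|g\|_\infty$. Now suppose $\ell(K)=0$, so that $\nu_B(f)=0$. By the proposition with $f$, we have $|a(\nu_B)b(f)|\le CM^{-2-\kappa}\|K\|$. By the proposition with general $g$, the extension of $\nu_B$ to $\La_R$ has norm at most $CM^{-2-\kappa}\|K\|$.

The small polymers contribute $\sum_{B\subset\hat B}\nu_B$ to $(\sL K)(\hat B^*)$. This sum has $M^2$ terms, and $\hat B^*$ contains the box $\La_R$ of each. With Lemma \ref{lem:R}, we obtain $\|\sL K\|\le CM^{-\kappa}\|K\|$. Apply this to $K^\perp$.
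\end{proof}

\noindent\emph{Crossing events.}
Let $N\ge10ML$ be an integer, and let $\Gamma$ be the union of the lines of the grid $N\ZZ^2$. A \emph{grid quad} is a closed Jordan polygon made of squares of this grid, with two disjoint boundary arcs made of sides of the squares. These arcs are its \emph{ends}, and it is \emph{crossed} if an open path within it joins them.

Let $\sQ$ be a finite family of grid quads. The \emph{$\sQ$-wiring} of a polymer $X$ consists of its wiring together with one further partition for each $Q\in\sQ$. This is the partition induced by the open paths in $X\cap Q$ on the primal vertices of $\pd X\cap Q$ and on two extra points representing the ends of $Q$. Let $\|K\|_\sQ$ be defined as in \eqref{eq:norm} using $\sQ$-wirings, and let $|K|_\Gamma$ be the same with the sum restricted to polymers meeting $\Gamma$. For any other polymer the two notions of wiring are equivalent, so that
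\[
\|K\|_\sQ\le\|K\|+|K|_\Gamma.
\]

Lemma \ref{lem:R} holds for $\|\cdot\|_\sQ$, with the same proof and constants. Moreover, if $f$ is a function of the crossing indicators of $\sQ$, then
\begin{equation}\label{eq:inv}
\EE_{\sR K}(f)=\EE_K(f),\qquad \|K\|_\sQ\le\rho_1.
\end{equation}
To see this, expand $\EE_K(f)$ into pieces, and group them by the components of the union of their envelopes. Pieces in different components automatically have disjoint polymers. The rearrangement is justified by the bound in the proof of Lemma \ref{lem:R}.

\begin{lemma}\label{lem:bdry}
We have $|\sL K|_\Gamma\le CM^{-\kappa}|K|_\Gamma+C(M)\|K\|$, where $C$ is absolute and $C(M)$ depends only on $M$.
\end{lemma}

\begin{proof}
Polymers that do not meet $\Gamma$ contribute at most $C(M)\|K\|$, and large polymers that meet it at most $M^{-1}|K|_\Gamma$. The other pieces are anchored at blocks $B$ within distance $9L$ of $\Gamma$. Since they have mass $0$, those at $B$ contribute at most $q_B|K|_\Gamma$. Here, $q_B$ is the probability that the $\sQ$-wiring of $\hat B^*$ depends on the configuration in the box of radius $17L/2$ around $B$.

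Suppose $B$ is at distance about $jL$ from the nearest vertex of the grid, where $1\le j\le M$. Within distance of order $jL$ from $B$, each quad coincides with the plane, a half-plane, or the empty set. Dependence then requires four alternating arms in the plane, or three in a half-plane, up to this distance. It requires also an open arm from distance $CjL$ to distance $ML$, since no quad has both its ends so close to $B$. The quads have only boundedly many local shapes, however many quads there are. By \eqref{eq:arms},
\begin{equation}\label{eq:q}
q_B\le Cj^{-1-2\kappa}(j/M)^\kappa .
\end{equation}
Similarly, $q_B\le CM^{-1-2\kappa}$ when $j>M$. A given $\hat B$ contains boundedly many such blocks for each $j\le M$, and at most $CM$ in all. Hence $\sum_{B\subset\hat B}q_B\le CM^{-\kappa}$.
\end{proof}

We now fix $M$ so large that the factors $CM^{-\kappa}$ of Lemmas \ref{lem:lin} and \ref{lem:bdry} are at most $\frac18$, and that $cM^\kappa\ge4C_0$ in \eqref{eq:H}. Fix an even $L_0\ge L_0(M)$. Let $L_k=M^kL_0$, and write $H_k$, $\ell_k$ for the objects at scale $L_k$. From here on, constants may depend on $M$, $L_0$, and the rule.

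\begin{lemma}\label{lem:init}
For complex $(\eps,s)$ near $(0,0)$, there is a symmetric system
\[
K_0(\eps,s)=sH_0+G(\eps,s)
\]
at scale $L_0$, analytic in $(\eps,s)$, with $\|G(\eps,s)\|\le C(|\eps|+|s|^2)$. These statements hold even if the norm is defined by total variation on configurations. For real $s$ and $\eps\ge0$, we have $\PP_{\eps,\frac12+s}(f)=\EE_{K_0(\eps,s)}(f)$ whenever $f$ depends on finitely many edges.
\end{lemma}

\begin{proof}
Let $\Phi_T$ denote the action of the rule when the set of defects is $T$. For a finite set $J$ of edges and a finite set $S$ of vertices, let
\[
m_{J,S}=s^{|J|}\eps^{|S|}\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\Phi_T\Bigl(\bigotimes_{x\in J}D_x\otimes\PP\Bigr).
\]
If the defects and the change of density are confined to a finite region, the law of the model is $\sum_{J,S}m_{J,S}$, by the binomial theorem.

Give an edge in the block $B$ the envelope $B^*$, and give a vertex $v$ the union of the blocks that meet $\{v\}^+$. The measure $m_{J,S}$ factorizes over the components of the union of the envelopes. Each factor has mass $0$, and the total variation of $m_{J,S}$ is at most $(2|s|)^{|J|}(2|\eps|)^{|S|}$. Let $K_0(U)$ be the sum of the $m_{J,S}$ whose envelopes have union $U$. This gives a convergent power series in $(\eps,s)$, by the summation used in Lemma \ref{lem:R}, and its term linear in $s$ is $sH_0$. The last claim follows by dominated convergence as the finite region increases to the plane.
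\end{proof}

Let $K_k(\eps,s)=\sR^kK_0(\eps,s)$. We compare this trajectory with that of bond percolation at density $\frac12+\sigma$, for real $\sigma$. Let $\rho>0$ be a small constant, and let
\[
n(\sigma)=\sup\{k:|\sigma|\,\|H_k\|\le\rho\},
\]
so that $n(0)=\infty$.

\begin{proposition}\label{prop:comp}
If $\rho$ is small, there exist $\eps_0,\sigma_0>0$ and a function $s(\eps,\sigma)$, defined for complex $|\eps|<\eps_0$ and real $|\sigma|\le\sigma_0$, such that:
\begin{itemize}
\item[(a)] $s(\eps,\sigma)$ is continuous in $\sigma$, real for real $\eps$, and $|s(\eps,\sigma)-\sigma|\le C|\eps|$,
\item[(b)] $s(\eps,0)$ is analytic in $\eps$,
\item[(c)] if $k\le n(\sigma)$ and $N\ge10L_k$, and $f$ is a function of the crossing indicators of finitely many grid quads with $|f|\le1$, then
\[
\bigl|\EE_{K_0(\eps,s(\eps,\sigma))}(f)-\PP_{0,\frac12+\sigma}(f)\bigr|\le C2^{-k}.
\]
Here $C$ depends on $f$, $N$, and $k$ only through the number of blocks at scale $L_k$ that meet the quads.
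\end{itemize}
\end{proposition}

\begin{proof}
\emph{The trajectory of bond percolation.} Let $\tilde K_k=K_k(0,\sigma)$, $a_k=|\sigma|\,\|H_k\|$, and $\mu_k=\|H_{k+1}\|/\|H_k\|\ge4C_0$. By Lemma \ref{lem:lin}, the norm of $\sL$ at scale $L_k$ is at most $C_0\mu_k+\frac18\le\frac12\mu_k^2$. We claim that, for some constant $D\ge C_1$,
\[
\|\tilde K_k-\sigma H_k\|\le Da_k^2\qquad\text{whenever }a_k\le2\rho.
\]
This holds for $k=0$ by Lemma \ref{lem:init}. If it holds for $k$, and $2D\rho\le1$, then $\|\tilde K_k\|\le2a_k$. By \eqref{eq:N} and \eqref{eq:H}, the next error is at most $\frac12\mu_k^2Da_k^2+4C_1a_k^2\le Da_{k+1}^2$, and the claim follows.

Let $\phi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\bar K_k=\phi(a_k/\rho)\tilde K_k$. Then $\|\bar K_k\|\le4\rho$ for all $k$, and $\bar K_k=\tilde K_k$ for $k\le n(\sigma)$.

\smallskip\noindent\emph{The choice of $s$.}
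For a bounded sequence $V=(V_k)$ of symmetric systems at the scales $L_k$, let
\[
y_k=-\sum_{j\ge k}\ell_j(V_j),\qquad Y_k=y_kH_k+V_k .
\]
By Lemma \ref{lem:lin} and the growth of $\|H_j\|$, we have $\|Y_k\|\le(1+2C_0)\sup_{j\ge k}\|V_j\|$. Consider the equations
\begin{equation}\label{eq:fix}
\begin{aligned}
V_0&=G(\eps,\sigma+y_0)-G(0,\sigma),\\
V_{k+1}&=\sL V_k^\perp+\sN(\bar K_k+Y_k)-\sN(\bar K_k).
\end{aligned}
\end{equation}
The term $\sL V_k^\perp$ has norm at most $\frac18\|V_k\|$. By \eqref{eq:N}, the $\sN$ terms are Lipschitz in $Y_k$ with constant $O(\rho+|\eps|)$, when $\|Y_k\|=O(|\eps|)$. The function $G$ is Lipschitz in its second argument with constant $O(|\eps|+|\sigma|)$.

Choose $D'$ large, and then $\rho$, $\sigma_0$, $\eps_0$ small. The right side of \eqref{eq:fix} maps the set $\{V:\|V_k\|\le D'|\eps|2^{-k}\text{ for all }k\}$ into itself, and it is a contraction for the norm $\sup_k\|V_k\|$. Let $V$ be its fixed point, and set $s(\eps,\sigma)=\sigma+y_0$.

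Each coordinate of the map is continuous in $\sigma$, and the coordinates with large $k$ are uniformly small. Thus the fixed point is continuous in $\sigma$, and (a) follows. When $\sigma=0$, the fixed point is the uniform limit of iterates that are analytic in $\eps$, and this gives (b).

Since $y_{k+1}=y_k+\ell_k(V_k)$, equations \eqref{eq:fix} state that
\[
K_0(\eps,s(\eps,\sigma))=\tilde K_0+Y_0,\qquad Y_{k+1}=\sR(\bar K_k+Y_k)-\sR(\bar K_k).
\]
Writing $K_k=K_k(\eps,s(\eps,\sigma))$, we deduce that
\begin{equation}\label{eq:close}
\|K_k-\tilde K_k\|\le C|\eps|2^{-k},\qquad \|K_k\|,\|\tilde K_k\|\le3\rho,\qquad k\le n(\sigma).
\end{equation}

\smallskip\noindent\emph{Proof of} (c).
We may assume that $K_0$ and $\tilde K_0$ have norm at most $\rho$ in total variation. For small $\rho$, Lemma \ref{lem:bdry}, \eqref{eq:N}, and \eqref{eq:close} show by induction that $\|K_j\|_\sQ,\|\tilde K_j\|_\sQ\le C\rho\le\rho_1$ for $j\le k$. The constant does not depend on $\sQ$. The same estimates then give
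\[
|K_{j+1}-\tilde K_{j+1}|_\Gamma\le\tfrac14|K_j-\tilde K_j|_\Gamma+C\|K_j-\tilde K_j\|,\qquad j<k.
\]
Hence $\|K_k-\tilde K_k\|_\sQ\le C2^{-k}$. If $b$ blocks at scale $L_k$ meet the quads, then
\[
|\EE_{K_k}(f)-\EE_{\tilde K_k}(f)|\le be^{b}\|K_k-\tilde K_k\|_\sQ ,
\]
and (c) follows by \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Let $\la^*(\eps)=\frac12+s(\eps,0)$, which is analytic by Proposition \ref{prop:comp}(b). Take $\eps\ge0$ from now on.

Let $N$ be even. Call the rectangle $[0,3N]\times[0,N]$ \emph{good} if it has a horizontal open crossing, and its two end squares have vertical open crossings. Call it \emph{dual-good} if the same holds with dual-open paths. Each event is a function of the crossings of three grid quads. With probability at least $1-CN^2e^{-cN}$, every linked set of defects near the rectangle has diameter less than $N/10$. On intersecting with this event, we obtain finitely dependent block events. By \cite[Thm 0.0]{LSS} and the usual block argument, there is an absolute constant $\eta>0$ such that the following hold for large $N$. If the rectangle is good with probability at least $1-\eta$, there is a.s.\ an infinite cluster. If it is dual-good with such probability, the cluster radius has an exponential tail.

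Let $\sigma\ne0$ and $n=n(\sigma)$. Since $|\sigma|\,\|H_{n+1}\|>\rho$, statement A implies that the correlation length at density $\frac12+\sigma$ is at most $CL_n$. There is thus an integer $N_*\ge10$, independent of $\sigma$, with the following property. For $N=N_*L_n$ and under $\PP_{0,\frac12+\sigma}$, the rectangle is good (if $\sigma>0$) or dual-good (if $\sigma<0$) with probability at least $1-\frac12\eta$.

We reduce $\sigma_0$ so that $n$ is always large, and apply Proposition \ref{prop:comp}(c) with $k=n$. It follows that the model with $\la=\frac12+s(\eps,\sigma)$ has an infinite cluster when $0<\sigma\le\sigma_0$, and has exponential decay when $-\sigma_0\le\sigma<0$.

Let $\delta=\frac12\sigma_0$, and reduce $\eps_0$ so that $|s(\eps,\sigma)-\sigma|<\delta$. By the intermediate value theorem, every point of $(s(\eps,0),\delta]$ equals $s(\eps,\sigma)$ for some $\sigma>0$. Likewise, every point of $[-\delta,s(\eps,0))$ arises from some $\sigma<0$. This proves (i) and (ii).

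Finally, take $\sigma=0$, and let $k$ be the largest integer with $10L_k\le N$. Under $\PP$, with probability at least $c$, four rectangles have dual-open crossings that form a circuit in $\La_{2N}$ around $\La_N$. By Proposition \ref{prop:comp}(c), the same holds under $\PP_{\eps,\la^*(\eps)}$ for all large $N$, with a smaller $c$. With positive probability there are such circuits for infinitely many $N$, and therefore no infinite cluster. Part (iii) follows by ergodicity.
\end{proof}

\section{Proof of Theorem \ref{thm:indep}}\label{sec:slope}

The independent model is monotone in $\la$, so Theorem \ref{thm:def} implies that $\lc(p)=\la^*(1-p)$ for $p$ near $1$. Parts (i) and (iii) follow. It remains to prove that $\lc'(1)\ge\frac1{64}$.

Let $N$ be odd, and let $f$ be the indicator of a left--right open crossing of $[0,N]^2$. By Proposition \ref{prop:comp}(c), the analytic function $\eps\mapsto\EE_{K_0(\eps,s(\eps,0))}(f)$ is bounded on the disk $|\eps|<\eps_0$, uniformly in $N$. By Cauchy's estimate, its derivative at $0$ is $O(1)$. That is,
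\begin{equation}\label{eq:slope}
\sum_v\EE(\Delta_v)-\lc'(1)\,I_N=O(1).
\end{equation}
Here $I_N$ is the mean number of pivotal edges, and $I_N\to\infty$ by statement A. The term $\Delta_v$ is the change in the crossing probability, given the edges not incident to $v$, when $v$ is made unoccupied. Making $v$ unoccupied forces each pair of opposite edges at $v$ to have a common state.

The $\Delta_v$ take both signs, and we shall correct them by a quantity whose total is known. Let $J_v$ be the sum of $D_xD_yf$ over the four pairs $\{x,y\}$ of perpendicular edges at $v$, averaged over the states of the other two edges at $v$. Two edges form such a pair, for some $v$, if and only if their tiles share a side.

Since $N$ is odd, the quarter-turn about the centre of the square exchanges primal and dual vertices. When combined with the exchange of open and closed, it preserves $\PP$ and sends $f$ to $1-f$. It permutes the pairs of adjacent tiles, and it changes the signs of both $D_x$ and $D_y$. Therefore
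\begin{equation}\label{eq:dual}
\sum_v\EE(J_v)=0 .
\end{equation}
Vertices on the boundary of the square contribute $O(1)$ to $I_N$ and to the sums in \eqref{eq:slope} and \eqref{eq:dual}, by the arm estimate used for \eqref{eq:q}.

Let $v$ be an interior vertex, and condition on the edges not incident to $v$. Using these edges only, label a neighbour of $v$ with $a$ if it is joined to the left side, with $b$ if it is joined to the right side, and with $0$ otherwise. Call $v$ \emph{active} if these edges contain no crossing, and both labels $a$ and $b$ occur. If $v$ is not active, then $\Delta_v=J_v=0$ and no edge at $v$ is pivotal. If $v$ is active, there is a crossing if and only if $v$ has open edges to both an $a$ and a $b$.

We list the labels of the two pairs of opposite neighbours, up to symmetry and the exchange of $a$ and $b$. The pattern $aa\,|\,bb$ is excluded by planarity. The others give the following values.
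\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccccc}
 & a0\,|\,b0 & ab\,|\,00 & ab\,|\,a0 & aa\,|\,b0 & ab\,|\,aa & ab\,|\,ab\\ \hline
\Delta_v & 0 & \frac14 & \frac18 & -\frac18 & \frac1{16} & \frac3{16}\\
J_v & 1 & 0 & 0 & 1 & 0 & -1
\end{array}
\]
For example, the pattern $aa\,|\,b0$ gives a crossing with probability $\frac14$ when $v$ is unoccupied, and $\frac38$ when $v$ is occupied. In every case, $\Delta_v+\frac5{32}J_v\ge\frac1{32}$.

Let $A_N$ be the mean number of active vertices. By \eqref{eq:dual},
\[
\sum_v\EE(\Delta_v)\ge\tfrac1{32}A_N-O(1).
\]
Each edge has two endvertices and each vertex has four edges, so that $I_N\le2A_N+O(1)$. We substitute these bounds into \eqref{eq:slope}, divide by $I_N$, and let $N\to\infty$, to find that $\lc'(1)\ge\frac1{64}$. By analyticity, $\lc'>0$ on a neighbourhood of $1$, and part (ii) is proved. \qed

\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. R. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Statist. Phys. \textbf{63} (1991), 817--835.

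\bibitem{ATW} M. Arnaudon, A. Thalmaier, and F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{BGH} N. R. Beaton, G. R. Grimmett, and M. Holmes, \emph{Alignment percolation}, arXiv:1908.07203.

\bibitem{Bry} D. C. Brydges, \emph{Lectures on the renormalisation group}, Statistical Mechanics, IAS/Park City Math. Ser., vol. 16, Amer. Math. Soc., 2009, pp. 7--93.

\bibitem{BY} D. C. Brydges and H.-T. Yau, \emph{Grad $\phi$ perturbations of massless Gaussian fields}, Comm. Math. Phys. \textbf{129} (1990), 351--392.

\bibitem{CN} F. Camia and C. M. Newman, \emph{Two-dimensional critical percolation: the full scaling limit}, Comm. Math. Phys. \textbf{268} (2006), 1--38.

\bibitem{Car} J. Cardy, \emph{Stochastic Loewner evolution and Dyson's circular ensembles}, J. Phys. A \textbf{36} (2003), L379--L386.

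\bibitem{CS} L. Chayes and R. H. Schonmann, \emph{Mixed percolation as a bridge between site and bond percolation}, Ann. Appl. Probab. \textbf{10} (2000), 1182--1196.

\bibitem{DGLZ} H. Du, Y. Gao, X. Li, and Z. Zhuang, \emph{Sharp asymptotics for arm probabilities in critical planar percolation}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{Dub} J. Dub\'edat, \emph{Critical percolation in annuli and $\mathrm{SLE}_6$}, Comm. Math. Phys. \textbf{245} (2004), 627--637.

\bibitem{DMT} H. Duminil-Copin, I. Manolescu, and V. Tassion, \emph{Planar random-cluster model: fractal properties of the critical phase}, Probab. Theory Related Fields \textbf{181} (2021), 401--449.

\bibitem{GPS} C. Garban, G. Pete, and O. Schramm, \emph{Pivotal, cluster, and interface measures for critical planar percolation}, J. Amer. Math. Soc. \textbf{26} (2013), 939--1024.

\bibitem{GGM} A. Giuliani, R. L. Greenblatt, and V. Mastropietro, \emph{The scaling limit of the energy correlations in non-integrable Ising models}, J. Math. Phys. \textbf{53} (2012), 095214.

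\bibitem{G99} G. R. Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{HU} M. Hil\'ario and D. Ungaretti, \emph{A note on the phase transition for independent alignment percolation}, arXiv:2007.00539.

\bibitem{KS} A. Kemppainen and S. Smirnov, \emph{Random curves, scaling limits and Loewner evolutions}, Ann. Probab. \textbf{45} (2017), 698--779.

\bibitem{K87} H. Kesten, \emph{Scaling relations for 2D-percolation}, Comm. Math. Phys. \textbf{109} (1987), 109--156.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann, and A. M. Stacey, \emph{Domination by product measures}, Ann. Probab. \textbf{25} (1997), 71--95.

\bibitem{Nol} P. Nolin, \emph{Near-critical percolation in two dimensions}, Electron. J. Probab. \textbf{13} (2008), 1562--1623.

\bibitem{OAI} OpenAI, \emph{Square-lattice FK interfaces and nested loops for $1\le q<4$}, preprint, 23 September 2026, \url{github.com/openai/math}.

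\bibitem{SS} O. Schramm and S. Smirnov, \emph{On the scaling limits of planar percolation}, with an appendix by C. Garban, Ann. Probab. \textbf{39} (2011), 1768--1814.

\bibitem{Sm} S. Smirnov, \emph{Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{333} (2001), 239--244.

\bibitem{Zhan} D. Zhan, \emph{Stochastic Loewner evolution in doubly connected domains}, Probab. Theory Related Fields \textbf{129} (2004), 340--380.

\end{thebibliography}

\end{document}
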